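\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\E{\mathbb E}\def\P{\mathbb P}\def\eps{\epsilon}\def\veps{\varepsilon}
\def\cR{\mathcal R}\def\cF{\mathcal F}\def\cE{\mathcal E}\def\cL{\mathcal L}
\def\Id{\mathrm{Id}}\def\JS{\mathrm{JS}}\def\pen{\mathrm{pen}}
\def\avg{\mathop{\rm avg}\nolimits}\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{Exact Adaptive Estimation\\ In High-Dimensional Additive Models\\ With Dependent Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multi-resolution group Lasso of Yao and Zhang adapts to unknown smoothness and sparsity in high-dimensional additive models, up to unspecified constant factors. We construct a polynomial-time refinement whose maximum risk is $1+o(1)$ times the minimax risk. This holds simultaneously over a general family of permutation invariant classes, for random designs with unknown short-range dependence and unknown noise level. For the standard Sobolev classes, the only sample size requirement is that the minimax risk tend to zero, and the constant is obtained outside one critical scaling of the dimension. Under $\ell_q$ sparsity the constant is free of the design for $0\le q\le1$, and involves an explicit design factor for $1<q<2$.
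\end{abstract}

\section{Introduction}

Stone (1985) showed that, for fixed $p$, the regression function in the additive model (AM)
\begin{equation}\label{AM}
y_i=\sum_{j=1}^pf_j(x_{i,j})+\veps_i,\qquad i=1,\ldots,n,
\end{equation}
can be estimated at the univariate rate $n^{-2\alpha/(2\alpha+1)}$ when its components are $\alpha$-smooth. For large $p$ some sparsity is needed. Following Meier et al.\ (2009), the work of Koltchinskii and Yuan (2010) and Raskutti et al.\ (2012) led to the minimax rate
\begin{equation}\label{rate0}
s\big\{n^{-2\alpha/(2\alpha+1)}+\log(p/s)/n\big\}
\end{equation}
for $s$ nonzero components. Under an $\ell_q$ bound on the smoothness norms, Yuan and Zhou (2016) obtained
\begin{equation}\label{rateq}
n^{-2\alpha/(2\alpha+1)}+\{(\log p)/n\}^{1-q/2}.
\end{equation}
Tan and Zhang (2019) treated separate constraints on the smoothness norms and the $L_2$ norms. Each of these estimators is tuned to its class. Yao and Zhang (2020, Theorem 4 and Corollary 3) proved that one estimator, the multi-resolution group Lasso (MR-GL), attains all these rates, with $\log p$ in place of $\log(p/s)$. They assume a population compatibility condition, and require the error bound to vanish even after multiplication by four logarithmic factors, one of which is $\log(np)$.

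These results leave a constant factor undetermined, as do the adaptive results of Dalalyan et al.\ (2014) in white noise and Abramovich and Lahav (2015) on a lattice, and the recent bounds of Ferrere et al.\ (2026) for dependent designs. Exact constants are known for one smooth function (Pinsker, 1980; Efroimovich and Pinsker, 1984) and for sparse vectors (Donoho and Johnstone, 1994; Su and Cand\`es, 2016). In the AM, a single prescribed component can be estimated asymptotically as well as if the others were known (Horowitz et al., 2006; Gregory et al., 2021), and sharp boundaries for detection and selection are available in white noise (Gayraud and Ingster, 2012; Butucea and Stepanova, 2017). None of these works gives the exact risk for the whole additive function when its components must be selected.

In this paper we strengthen the rate adaptivity of the MR-GL to exact adaptivity. A single estimator $\widehat f$ satisfies
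\begin{equation}\label{exact}
\sup_{f\in\Theta_n}\E\|\widehat f-f\|_{L_2}^2=(1+o(1))\inf_{\widetilde f}\sup_{f\in\Theta_n}\E\|\widetilde f-f\|_{L_2}^2
\end{equation}
for a large family of classes $\Theta_n$. The competitor $\widetilde f$ may know the class, the noise level and the joint law of the covariates. We also evaluate the right-hand side, which gives exact versions of \eqref{rate0} and \eqref{rateq}. The logarithmic factors in the sample size condition disappear.

The result has two limitations. First, our conditions on the design are stronger than a compatibility condition, and we bound each component, although not their sum. Second, \eqref{exact} is proved when the risk per relevant component is of larger order than $1/n$. For $\ell_q$ classes this leaves out the scaling $p\asymp n^{q/2}$, where we obtain optimality only up to a constant factor.

Several ingredients are borrowed. The estimator combines the MR-GL with a one-step correction (Zhang and Zhang, 2014), blockwise Stein shrinkage (Cavalier and Tsybakov, 2001), averaging over shifts (Coifman and Donoho, 1995) and hold-out selection (Wegkamp, 2003). The analysis of the MR-GL uses arguments of Bellec et al.\ (2018) and Mendelson (2015). The lower bound extends the independent blocks prior described by Johnstone (2019).

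\medskip
{\bf Notation:} $\|\cdot\|$ is the Euclidean or operator norm and $\|b\|_A^2=\langle b,Ab\rangle$. We write $Pg$ for the expectation of $g$ at a new observation. Constants $C,c>0$ depend only on $\sigma$ and the fixed quantities in our conditions, and subscripts show further dependence. All bounds are for sufficiently large $n$, uniformly over the class.

\section{A refinement of the multi-resolution group Lasso}

We first describe the block structure and then define the estimator.

\subsection{Multi-resolution structure}

The observations in \eqref{AM} are iid, and $\veps_i\sim N(0,\sigma^2)$ is independent of the covariates, with $\sigma>0$ fixed and unknown. The dimension $p$ and the design may vary with $n$. Given functions $u_{j\ell}$ and an array $b=(b_{j\ell},\,j\le p,\,\ell\ge1)$, put $f_{b_j}=\sum_\ell b_{j\ell}u_{j\ell}(x_j)$ and $f_b=\sum_jf_{b_j}$. The regression function is $f_\beta$. The projection $\Pi_k$ keeps the coefficients with $\ell\le k$.

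The resolution levels are $\cL_1=\{1,2\}$ and $\cL_k=\{2^{k-1}+1,\ldots,2^k\}$, $k\ge2$. We cut $\cL_k$ into consecutive \emph{blocks} $I$ of length $2^{\lceil k/2\rceil}$. Thus $\sum_Ie^{-c|I|}<\infty$ for every $c>0$, and $\max I/\min I$ is at most 2 and tends to 1. Let
\[
\cE_B=\big\{b:\|b_{j,\cL_k}\|\le B2^{-k/2}k^{-2}\ \ \forall j,k\big\}.
\]
Put $m=\log(np)$ and $\bar D=\min(\sqrt n,n/m)$. We truncate at $D$, the largest power of two not exceeding $2+\bar D/\log(2+\bar D)$. We assume $\log p=o(n)$ throughout, so that
\begin{equation}\label{D}
D\to\infty,\qquad D(D+m)=o(n).
\end{equation}

Neighboring covariates will be treated jointly. Let $w\in[2,D]$ be a power of two. A \emph{frame} $\cF$ of width $w$ is a partition of $\{1,\ldots,p\}$ into intervals $V$ of length at most $w$, called \emph{windows}, together with positive definite matrices $A_V$ indexed by the \emph{base blocks} $V\times\{1,\ldots,w\}$. The other blocks of $V$ are the sets $\{j\}\times I$ with $j\in V$ and $I\subset(w,D]$. Let $A$ act as $A_V$ on the base blocks and as the identity elsewhere. Two windows are \emph{alike} if their matrices are equal. With $p_V$ the number of windows alike to $V$, and a parameter $\mu\ge1$, define
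\begin{equation}\label{tV}
t_V=\max\{0,\log(p_V/\mu)\}.
\end{equation}
The \emph{plain frame} has singleton windows, $w=2$ and $A=\Id$.

Let $\varphi(\tau)=\tau-\log(1+\tau)$. For a vector $z$ with blocks $z_I$ of lengths $d_I$, define
\[
\JS(z)_I=\Big(1-\frac{d_I}{\|z_I\|^2}\Big)_+z_I,\qquad
\Lambda(z)=\sum_I\frac{d_I}2\,\varphi\Big(\Big(\frac{\|z_I\|^2}{d_I}-1\Big)_+\Big),
\]
and $\JS_t(z)=\JS(z)1\{\Lambda(z)>t\}$. This is James--Stein shrinkage, applied only if a likelihood ratio test finds signal.

\subsection{Estimation through correction and shrinkage}

Reserve the last $n_3=\lceil n/\log n\rceil$ observations. Consider all integers $2\le N\le\log n$ and $1\le\mu\le n\wedge p$, widths $w\le D\wedge\log n$, and $v\in\{i/n:1\le i\le n^2\}$. Split the remaining observations into $n_1=\lfloor n/N\rfloor$ and $n_2=n-n_1-n_3$. Let $\P_1,\P_2,\P_3$ be the three sample averages.

\emph{Step 1.} Let $m_\mu=\log(ep/\mu)$, and let $D_0$ be the smaller of $D$ and the least power of two that is at least $2\vee m_\mu$. The groups $\Gamma$ are $\{1,\ldots,D_0\}$ and the levels in $(D_0,D]$. With $\lambda_\Gamma^2=(|\Gamma|+m_\mu)/n$ and $\pen(b)=\sum_{j,\Gamma}\lambda_\Gamma\|b_{j\Gamma}\|$, compute the following version of the MR-GL:
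\[
\widetilde\beta\in\arg\min\big\{\P_1(y-f_b)^2/2+N\pen(b):\ b=\Pi_Db\in\cE_N\big\}.
\]

\emph{Step 2.} For $a=1,\ldots,w$, form the frame $\cF^a$ whose windows are the level sets of $j\mapsto\lfloor(j+a)/w\rfloor$. Its matrix $A_V$ is the $\P_1$-Gram matrix of the base block with entries rounded to multiples of $w^{-3}$, or the identity if the result is not positive definite.

\emph{Step 3.} For each of these frames, with operator $A=A^a$ and $u=(u_{j\ell}(x_j))$, compute
\begin{equation}\label{z}
z=(\sqrt n/v)\big\{A^{1/2}\widetilde\beta+A^{-1/2}\Pi_D\P_2[u\,(y-f_{\widetilde\beta})]\big\}.
\end{equation}
Let $\widehat\theta_V=\JS_{t_V}(z_V)$, and let $b^a$ be the $\|\cdot\|_A$-projection of $(v/\sqrt n)A^{-1/2}\widehat\theta$ onto $\cE_N$.

\emph{Step 4.} The candidates are the arrays $\widetilde\beta$ and $\avg_ab^a=w^{-1}\sum_ab^a$ for all $(N,\mu,w,v)$. A candidate of norm greater than $n$ is replaced by zero. The estimator is $\widehat f=f_b$, where $b$ minimizes $\P_3(y-f_b)^2$ over the candidates.

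There are at most $n^4$ candidates, each obtained from convex programs and explicit formulas. No tuning parameter remains.

\section{Theoretical Results}

We give a bound for general classes and then specialize it to Sobolev classes.

\subsection{General error bounds}

Let $\Sigma=(\Sigma_{ij})_{i,j\le p}$ be the population Gram operator, so that $\|f_b\|_{L_2}=\|b\|_\Sigma$. Put $[b]=\|b\|+\max_j\|f_{b_j}\|_\infty$. In the following conditions, $\nu\ge1$ and the sequences $\rho_i$, $\omega_k$ do not depend on $n$.
\begin{itemize}
\item[(D1)] For each $j$, the $u_{j\ell}(x_j)$ are centered and orthonormal, and $\sum_{\ell\le k}u_{j\ell}^2\le\nu k$ for all $k$.
\item[(D2)] $\nu^{-1}\Id\preceq\Sigma\preceq\nu\Id$.
\item[(D3)] For all $b\neq0$ and $j$, $Pf_b^4\le\nu\|b\|^2[b]^2$ and $\E\{\exp(|f_b|/(\nu[b]))\mid x_j\}\le2$.
\item[(D4)] For $i\ne j$, $\|\Sigma_{ij}\|\le\rho_{|i-j|}$ and $\|\Sigma_{ij}(\Id-\Pi_k)\|\le\omega_k$, where $\sum_i\rho_i<\infty$ and $\omega_k\to0$.
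\end{itemize}

\begin{remark}\rm
For uniform marginals, (D1) allows the cosine basis and periodic wavelets. Given (D1), independent covariates satisfy (D2)--(D4). Every $k$-dependent sequence satisfies (D3): split the indices by residue modulo $k+1$ and use the bounds for independent sums, first removing the indices within distance $k$ of $j$ for the conditional bound. If such a sequence is stationary, with a common basis and square integrable pair densities, then the $\Sigma_{ij}$, $i\ne j$, are Hilbert--Schmidt and (D4) holds. An example is the copula of a finite Gaussian moving average with positive spectral density. There (D2) also holds, because in the Hermite basis $\Sigma$ is the direct sum of the Hadamard powers of the correlation matrix. The correlations need not be small.
\end{remark}

Nonempty classes $\Theta_n$ of arrays are called \emph{regular} if the following hold uniformly in $n$.
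\begin{itemize}
\item[(R1)] $\Theta_n$ is invariant under permutations of $j$, and $\Theta_n\subset\cE_B$ for a constant $B$.
\item[(R2)] For some $c_0\in(0,1]$: if $\beta\in\Theta_n$ and $\|b_{j,\cL_k}\|\le c_0\|\beta_{j,\cL_k}\|$ for all $j,k$, then $b\in\Theta_n$.
\item[(R3)] For each $\eps\in(0,1)$ and all large powers of two $\ell_0$: if $\beta\in\Theta_n$, $|b_{j\ell}|\le|\beta_{j\ell}|$ for $\ell\le\ell_0$, and $\|b_{jI}\|\le(1-\eps)\|\beta_{jI}\|$ for the blocks beyond $\ell_0$, then $b\in\Theta_n$.
\end{itemize}
Let $\|b_j\|_\alpha^2=\sum_\ell\ell^{2\alpha}b_{j\ell}^2$. Any monotone, permutation invariant constraints on these norms, for finitely many indices $\alpha\ge0$, define regular classes, provided that they bound $\max_j\|b_j\|_\alpha$ for one $\alpha>1/2$. The same is true with dyadic weights.

Let $R_n^*$ be the minimax risk on the right of \eqref{exact}, and $\overline R_n$ the maximum risk of $\widehat f$. The effective sparsity and the truncation error are
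\[
\mu_n=1\vee\Big\lceil\sup_{\Theta_n}\sum_j\min\big(1,n\|\beta_j\|^2/\sigma^2\big)\Big\rceil,\qquad
T_n=\sup_{\Theta_n}\|\beta-\Pi_D\beta\|^2+\frac{(\log n)^4}n.
\]
For a vector $\theta$ with blocks $\theta_I$, put $\tau_I=\|\theta_I\|^2/d_I$ and
\[
W(\theta)=\sum_I\frac{d_I\tau_I}{1+\tau_I},\qquad G(\theta)=\|\theta\|^2-W(\theta),\qquad K(\theta)=\sum_I\frac{d_I}2\varphi(\tau_I).
\]
In unit noise, $W$ is the risk of the best blockwise linear rule and $G$ is its gain over the zero estimator. The quantity $K$ is the Kullback--Leibler information for detecting a Gaussian signal with variances $\tau_I$. Since $\varphi$ is convex and $\tau^2/(2+2\tau)\le\varphi(\tau)\le\tau^2/(1+\tau)$,
\begin{equation}\label{GK}
2K\le G\le4K,\qquad K(c\theta)\le c^2K(\theta),\qquad W(c\theta)\ge c^2W(\theta)\quad(0\le c\le1).
\end{equation}
Given a frame, take $\mu=\mu_n$ in \eqref{tV} and define
\begin{equation}\label{bench}
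\cR_n(\cF)=\frac{\sigma^2}n\sup_{\beta\in\Theta_n}\sum_V\Big[W(\theta_V)+G(\theta_V)1\{K(\theta_V)\le t_V\}\Big],\qquad\theta=\frac{\sqrt n}\sigma A^{1/2}\Pi_D\beta .
\end{equation}
Thus a window loses its gain when it can be hidden among $p_V/\mu_n$ alike windows. Write $\cR_n^0$ for the value at the plain frame. A frame is \emph{$\eta$-accurate}, $\eta\le1/2$, if $(1-\eta)A\preceq\Sigma^\cF\preceq(1+\eta)A$, where $\Sigma^\cF$ keeps those $\Sigma_{ij}$ with $i,j$ in the same window. The plain frame is $0$-accurate.

\begin{proposition}\label{lower}
Let $\Theta_n$ be regular and suppose (D1) and (D2) hold.\\
{\rm(i)} $\cR_n^0+\mu_n/n\le C(R_n^*+1/n)$.\\
{\rm(ii)} Suppose also (D4), and fix $\eps\in(0,1/10)$ and $w$. Uniformly over $\eps$-accurate frames of width $w$,
\[
R_n^*\ge(1-C\sqrt\eps)\,\cR_n(\cF)-C_{\eps,w}\,\mu_n/n .
\]
\end{proposition}

\begin{theorem}\label{main}
Let $\Theta_n$ be regular. Suppose (D1)--(D3) hold, $\log p=o(n)$ and $\cR_n^0+T_n\to0$. The last condition holds whenever $R_n^*+T_n\to0$.\\
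{\rm(i)} $\overline R_n\le C(R_n^*+T_n)$.\\
{\rm(ii)} Suppose also (D4). For every $\eps>0$,
\[
\overline R_n\le(1+\eps)R_n^*+C_\eps(\mu_n/n+T_n).
\]
In particular, $\overline R_n\sim R_n^*$ whenever
\begin{equation}\label{negl}
\mu_n/n+T_n=o(R_n^*).
\end{equation}
{\rm(iii)} Suppose (D4) and \eqref{negl}. For every small $\eps>0$ there is a $w$ such that
$|R_n^*-\sup_\cF\cR_n(\cF)|\le C\sqrt\eps\,R_n^*$,
with the supremum over $\eps$-accurate frames of width $w$. If $\Sigma=\Id$, then $R_n^*\sim\cR_n^0$.
\end{theorem}

\subsection{Exact adaptive optimality in nonparametric AM}

Fix $\alpha>1/2$ and $M>0$, and put $r=\sqrt nM/\sigma$ and $\gamma=2/(2\alpha+1)$. Let $\mathcal T$ be the set of functions $\tau\ge0$ on $(0,\infty)$ with $\int x^{2\alpha}\tau\le1$. Pinsker's constant is
\[
P_\alpha=\sup_{\mathcal T}\int\frac\tau{1+\tau}=(2\alpha+1)^{1/(2\alpha+1)}\Big(\frac\alpha{\alpha+1}\Big)^{2\alpha/(2\alpha+1)}.
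\]
We also need
\[
U_\alpha(\lambda)=\sup\Big\{\int\tau:\ \tau\in\mathcal T,\ \int\varphi(\tau)\le2\lambda\Big\},\qquad
\kappa_q=\sup_b\frac{\|f_b\|_{L_2}}{(\sum_j\|b_j\|_\alpha^q)^{1/q}},
\]
where $b\ne0$ has finite support. For $q\le1$ the triangle inequality gives $\kappa_q=1$. For $q>1$ we assume that the covariates are the first $p$ terms of a fixed stationary sequence with a common basis, and we define $\kappa_q$ from the whole sequence.

\begin{theorem}\label{explicit}
Suppose (D1)--(D4) hold and $\log p=o(n)$.\\
{\rm(i)} Let $\Theta_n=\{\beta:\sum_j\|\beta_j\|_\alpha^q\le M^q\}$ with fixed $0<q<2$. If $p/r^q\to\infty$, then
\begin{equation}\label{lq}
\overline R_n\sim R_n^*\sim\frac{\sigma^2}n\max\Big\{P_\alpha r^\gamma,\ (\kappa_qr)^q\big(2\log(p/r^q)\big)^{1-q/2}\Big\}.
\end{equation}
If $p=o(r^{q\vee\gamma})$, then $\overline R_n\sim R_n^*\sim(\sigma^2/n)P_\alpha r^\gamma\max(1,p^{1-\gamma/q})$.\\
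{\rm(ii)} Let $\Theta_n$ consist of the arrays with at most $s$ nonzero components, each with $\|\beta_j\|_\alpha\le M$, where $1\le s\le p$. If $s\{r^\gamma+\log(p/s)\}=o(n)$, then
\begin{equation}\label{l0}
\overline R_n\sim R_n^*\sim\frac{\sigma^2}n\,s\,r^\gamma\max\big\{P_\alpha,\ U_\alpha\big(r^{-\gamma}\log(p/s)\big)\big\}.
\end{equation}
\end{theorem}

The sums in \eqref{rate0} and \eqref{rateq} thus become maxima. For $q\le1$, including (ii), dependence has no first-order effect on the risk. This stops at $q=1$. If $u_{11}(x_1)$ is correlated with some $u_{j\ell}(x_j)$, $j\ne1$, then $\kappa_q>1$ for every $q>1$. Indeed, take $b_{11}=1$ and $b_{j\ell}=\pm h$ with the appropriate sign. The numerator of $\kappa_q$ increases at order $h$ and the denominator only at order $h^q$.

\begin{corollary}\label{mixed}
Suppose (D1)--(D4) hold and $\log p=o(n)$. Let
\[
\Theta_n=\Big\{\beta:\sum_j\|\beta_j\|_\alpha\le M_1,\ \sum_j\|\beta_j\|_{\alpha_0}^q\le M_0\Big\}
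\]
with fixed $0\le\alpha_0\le\alpha$, $0<q\le1$ and $M_0,M_1>0$. Then $\overline R_n\le CR_n^*$. Moreover, $\overline R_n\sim R_n^*$ if $p/n^{q/2}$ tends to $0$ or to $\infty$.
\end{corollary}

These are the two-index constraints of Yao and Zhang (2020), with $\alpha_0=0$ corresponding to Tan and Zhang (2019). The boundary case $\alpha_0=1/q-1/2$, which Yao and Zhang exclude from their random design rates, is included.

\section{Random Designs}

Four lemmas reduce the regression problem to a Gaussian problem within each window.

\subsection{Empirical and population Gram matrices}

\begin{lemma}\label{gram}
Suppose (D1) and (D2), and fix $w$ and $N$. For any set $V$ of at most $w$ components, the Gram matrix of $(u_{j\ell},\,j\in V,\,\ell\le D)$ computed from $n_1$, $n_2$ or $n$ observations is within $o(1)$ of its expectation in operator norm, with probability at least $1-2e^{-6m}$. The $o(1)$ is uniform in $V$.
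\end{lemma}

\begin{lemma}\label{frames}
Suppose (D1), (D2) and (D4). For each $\eta\in(0,1/2]$ and all large fixed $w$:\\
{\rm(i)} $\|(\Sigma-\Id)(\Id-\Pi_w)\|\le\eta$, and a frame of width $w$ is $\eta$-accurate if each $A_V$ is within $2/w$ of the population Gram matrix of its base block.\\
{\rm(ii)} With probability $1-O(n^{-4})$, the frames $\cF^a$ are $\eta$-accurate, and all arrays $h,h^a$ satisfy
\begin{equation}\label{spin}
\avg_a\|(\Sigma-A^a)h\|^2\le\eta^2\|h\|^2,\qquad\|\avg_ah^a\|_\Sigma^2\le(1+C\eta)\avg_a\|h^a\|_{A^a}^2 .
\end{equation}
\end{lemma}

No single $A^a$ need be close to $\Sigma$, since each partition cuts some correlations. This is why we average over shifts.

\subsection{Out-of-sample error bounds}

Here the general assumptions of Theorem \ref{main} are in force, $\mu=\mu_n$ and $\beta\in\Theta_n$. Put $\psi^2=\cR_n^0+T_n$ and $\Delta=\beta-\widetilde\beta$.

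\begin{lemma}\label{pilot}
We have $\mu_n/n\le C\psi^2$. For every fixed $N\ge\max(2,B,80\sigma^2)$, $\|\Delta\|\le C_N\psi$ with probability $1-O(n^{-4})$.
\end{lemma}

Given the first subsample, the vector \eqref{z} has mean $\theta+\chi$, where now
\begin{equation}\label{bias}
\theta=(\sqrt n/v)A^{1/2}\Pi_D\beta,\qquad\chi=(\sqrt n/v)A^{-1/2}\Pi_D(\Sigma-A)\Delta .
\end{equation}

\begin{lemma}\label{window}
For each $\eps\in(0,1/10)$ there is an $\eta_\eps>0$ with the following property. Fix $w$, and $N$ as in Lemma \ref{pilot}. Let $v$ be the grid point nearest to $\sigma\sqrt{n/n_2}/(1-2\eps^4)$. Condition on a first subsample with $\|\Delta\|\le C_N\psi$, and use an $\eta_\eps$-accurate frame of width $w$. There are a constant $C_1=C_1(\eps,w)$ and an event $\Omega$ of probability $1-O(n^{-4})$ such that, for all $V$ and $t\ge0$, the risk $L_V=\E[\|\JS_t(z_V)-\theta_V\|^2;\Omega]$ satisfies
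\begin{align}
L_V&\le(1+C\eps)W(\theta_V)+G(\theta_V)1\{K(\theta_V)\le(1+\eps)^2t\}+C_\eps(C_1+\|\chi_V\|^2),\label{wa}\\
L_V&\le2\|\theta_V\|^2+C_{\eps,w}e^{-t}\qquad\text{if }\|\theta_V\|^2\le2\nu\text{ and }\|\chi_V\|^2\le C_1.\label{wb}
\end{align}
The constant $C_\eps$ does not depend on $w$ or $N$.
\end{lemma}

\section{Appendix}

The standard concentration, symmetrization and contraction inequalities used below can be found in Boucheron et al.\ (2013). We record three simple facts. A standard Gaussian vector $g\in\mathbb R^d$ satisfies
\begin{equation}\label{chi}
\Pr\{\|g\|^2>5(d+x)\}\le e^{-d-x},\qquad x\ge0.
\end{equation}
By (D1), for $b\in\cE_B$ and $k\ge1$,
\begin{equation}\label{sup}
\|f_{b_j}\|_\infty\le\sqrt\nu\,\min\{2B,\ 2^{k/2}\|b\|+B/k\}.
\end{equation}
Finally, an accurate frame has $(2\nu)^{-1}\Id\preceq A\preceq2\nu\Id$. Call a window \emph{heavy} if $\|\theta_V\|^2>2\nu$. For $\theta$ in \eqref{bench}, or in \eqref{bias} with $v\ge\sigma$, the definition of $\mu_n$ gives
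\begin{equation}\label{heavy}
\#\{\text{heavy windows}\}\le\mu_n,\qquad\sum_{V\text{ not heavy}}\|\theta_V\|^2\le2\nu\mu_n.
\end{equation}

{\sc Proof of Proposition \ref{lower}.}
Fix an $\eps$-accurate frame and $\beta\in\Theta_n$, with $\theta$ as in \eqref{bench}. Choose a power of two $\ell_0\ge w$ and then $K_0$, both large in terms of $(\eps,w)$. Blocks beyond $\ell_0$ are \emph{long} and the others are \emph{short}. A heavy window is \emph{hidden} if $K_0\le K(\theta_V)\le t_V$, and \emph{exposed} otherwise. By \eqref{GK} and \eqref{heavy}, the sum in \eqref{bench} is at most $X+C_{\eps,w}\mu_n$, where
\[
X=\sum_{V\text{ hidden}}\|\theta_V\|^2+\sum_{V\text{ exposed}}\ \sum_{I\text{ long in }V}W(\theta_I).
\]

\emph{The prior.} In a likeness class containing a hidden window, give the heavy windows disjoint sets $S_V$ of $\lfloor p_V/\mu_n\rfloor\ge e^{t_V}/2$ windows of that class. In the other classes put $S_V=\{V\}$. Independently for each heavy $V$, draw a vector $\vartheta$ as follows.

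If $V$ is exposed, $\vartheta$ vanishes on short blocks. On long blocks the $\vartheta_I$ are independent and rotation invariant, and $\|\vartheta_I\|/\|\theta_I\|$ has a fixed smooth density $h$, supported in $[1-2\eps,1-\eps]$, with finite Fisher information. Place $\vartheta$ at a fixed window of $S_V$.

If $V$ is hidden, let $\vartheta_I=(1-2\eps)\theta_I$ on short blocks. On long blocks take independent $N(0,(1-2\eps)^2\tau_I\Id)$ vectors, conditioned on $1-3\eps\le\|\vartheta_I\|/\|\theta_I\|\le1-\eps$. For large $\ell_0$ the whole conditioning event has probability at least $1-\eps$. Multiply $\vartheta$ by a fair sign and place it at a uniformly chosen window of $S_V$.

In both cases $\vartheta_I=0$ when $\theta_I=0$. Set all other entries to zero and apply $(\sigma/\sqrt n)A^{-1/2}$. Alike windows have the same matrix, so (R3) and (R1) show that the result lies in $\Theta_n$.

\emph{Exposed windows.} Consider a long block of length $d$ and reveal all other parameters. By (D1) the Fisher information for $\vartheta_I$ is the identity. If $\pi$ is its prior density, the van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk below by $d^2/(d+\E\|\nabla\log\pi\|^2)$. Here $\pi\propto h(x)x^{1-d}$ with $x=\|\vartheta_I\|/\|\theta_I\|$, so
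\[
\E\|\nabla\log\pi\|^2\le\{C_\eps+d/(1-2\eps)\}^2/\|\theta_I\|^2.
\]
For large $\ell_0$ the Bayes risk of the block is therefore at least $(1-3\eps)^2W(\theta_I)$.

\emph{Hidden windows.} Fix a hidden $V$ and write $K=K(\theta_V)$. Reveal its sign and all parameters belonging to the other heavy windows, and subtract their contribution. Let $Q_{V'}$ be the law of the data when $\vartheta$ is placed at $V'\in S_V$, and $Q_0$ the law with no signal. We claim that every event $E$ satisfies
\begin{equation}\label{change}
Q_{V'}(E)\le e^{(1-\eps)K}Q_0(E)+3\eps .
\end{equation}
Removing the conditioning from the prior costs $\eps$. By Lemma \ref{gram}, outside a design event of probability at most $\eps$, the response vector divided by $\sigma$ is $Z\vartheta$ plus standard noise, with $\|Z\|^2\le1+2\eps$. It can then be generated from $Y\sim N(\sqrt{1+2\eps}\,\vartheta,\Id)$ as $Z_1Y+N(0,\Id-Z_1Z_1^\top)$, where $Z_1=Z/\sqrt{1+2\eps}$. The same map works under $Q_0$. So it suffices to show that the log likelihood ratio of $Y$, under the unconditioned prior, exceeds $(1-\eps)K$ with probability at most $\eps$.

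We have $(1+2\eps)(1-2\eps)^2\le1-2\eps$, and $\tau_I\le1+4K/d_I$ by \eqref{GK}. The mean of the log likelihood ratio is at most
\[
(1-2\eps)K+\sum_{I\text{ short}}\frac{d_I}2\log(1+\tau_I)\le(1-2\eps)K+w\ell_0\log(2+4K).
\]
With $d_*$ the least length of a long block, its variance is at most
\[
\sum_{I\text{ short}}\|\theta_I\|^2+\sum_{I\text{ long}}\frac{d_I\tau_I^2}2\le w\ell_0+8K+8K^2/d_* .
\]
Chebyshev's inequality proves \eqref{change} once $d_*\ge100\eps^{-3}$ and $K_0$ is large.

An estimator $\widehat\vartheta$ of the array on $S_V$ may be assumed to have norm at most $\|\theta_V\|$. Then at most $\eps^{-2}$ of the events $E_{V'}=\{\|\widehat\vartheta_{V'}\|>\eps\|\theta_V\|\}$ occur. As $|S_V|\ge e^K/2$, \eqref{change} gives
\[
\frac1{|S_V|}\sum_{V'\in S_V}Q_{V'}(E_{V'})\le2\eps^{-2}e^{-\eps K}+3\eps\le4\eps .
\]
The Bayes risk on $S_V$ is thus at least $(1-4\eps)^3\|\theta_V\|^2$, and this remains true when nothing is revealed. Since $\|\vartheta\|\le\|\theta_V\|$, the posterior mean on $S_V$ has expected squared norm at most $12\eps\|\theta_V\|^2$.

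\emph{Conclusion.} Measure coefficients in units of $\sigma/\sqrt n$. The error of the posterior mean is $e=e^1+b-\E(b\mid\text{data})$, where $e^1$ is the error in the exposed part and $b$ is the hidden part of the random array. We have shown that $\E\|e\|_A^2\ge(1-12\eps)X$. With the plain frame, $\eps=1/24$ and (D2), this gives $\cR_n^0\le C(R_n^*+\mu_n/n)$. By (R2), the arrays with components $\pm c_0\min\{1,\sigma/(\sqrt n\|\beta_j\|)\}\beta_j$ lie in $\Theta_n$, and changing one sign gives a Kullback--Leibler divergence at most 2. Assouad's lemma yields $R_n^*\ge c(\mu_n-1)/n$. This proves (i).

For (ii), the independent signs and the accuracy of the frame give
\[
\E\|b\|_\Sigma^2\ge(1-7\eps)\sum_{V\text{ hidden}}\|\theta_V\|^2.
\]
The arrays $b$ and $e^1$ have disjoint supports, and $\|(\Sigma-\Id)e^1\|\le\eps\|e^1\|$ by Lemma \ref{frames}(i) for large $\ell_0$. Hence $\E\|e^1+b\|_\Sigma^2\ge(1-C\eps)X$. Also $\E\|\E(b\mid\text{data})\|_\Sigma^2\le C\eps X$. Minkowski's inequality gives $\E\|e\|_\Sigma^2\ge(1-C\sqrt\eps)X$. The left side is the Bayes risk, and (ii) follows on taking the supremum over $\beta$. \qed

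{\sc Proof of Theorem \ref{main}.}
By (R1) and Lemma \ref{pilot}, $\|\beta\|^2\le C\mu_n=o(n)$. The replacement by zero in Step 4 can therefore only reduce a loss, and afterwards all losses are $O(n^2)$. Events of probability $O(n^{-4})$ may thus be ignored.

Condition on the data outside the third subsample, and let $g=f_b-f_\beta$ for a candidate $b$. By (D2), (D3) and \eqref{sup}, $Pg^4\le CPg^2(Pg^2+\log^2n)$. The lower tail inequality for nonnegative variables states that
\[
\Pr\big\{\P_3g^2<Pg^2-(2xPg^4/n_3)^{1/2}\big\}\le e^{-x}.
\]
Use it and the Gaussian tail bound with $x=8\log n$. With probability $1-O(n^{-4})$, all candidates satisfy
\[
\P_3g^2\ge(1-\eps)Pg^2-C_\eps(\log n)^4/n,\qquad2|\P_3\veps g|\le\eps\P_3g^2+C_\eps(\log n)^2/n .
\]
The selected candidate minimizes $\P_3g^2-2\P_3\veps g$. Hence, for the candidate $b$ with any prescribed parameters,
\begin{equation}\label{valid}
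\E\|\widehat f-f_\beta\|_{L_2}^2\le(1+C\eps)\E\|b-\beta\|_\Sigma^2+C_\eps(\log n)^4/n .
\end{equation}
Taking $b=\widetilde\beta$ proves (i), by Lemma \ref{pilot} and Proposition \ref{lower}(i).

For (ii), fix in turn $\eps$, then $N\ge1/\eps$ as in Lemma \ref{pilot}, then a small $\eta\le\eps\wedge\eta_\eps$, and then $w$ as in Lemma \ref{frames}. Take $\mu=\mu_n$ and $v$ as in Lemma \ref{window}, so that $\sigma^2\le v^2\le(1+C\eps)\sigma^2$. Condition on a first subsample for which Lemmas \ref{frames} and \ref{pilot} hold, and consider a frame $\cF^a$.

Apply \eqref{wa} to the heavy windows and to those with $\|\chi_V\|^2>C_1$. By (R3), the array $\sigma\beta/\{v(1+\eps)\}$ lies in $\Theta_n$. By \eqref{GK}, the first two terms in \eqref{wa} are at most $1+C\eps$ times the summand in \eqref{bench} for this array. The last terms sum to at most $C_\eps(C_1\mu_n+2\|\chi\|^2)$.

Apply \eqref{wb} to the remaining windows. The rounding leaves at most $C_w$ likeness classes, so $\sum_Ve^{-t_V}\le\sum_V\mu_n/p_V\le C_w\mu_n$. The projection in Step 3 does not increase the loss. With \eqref{heavy} and \eqref{bias} we obtain
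\[
\E\big[\|b^a-\beta\|_{A^a}^2;\Omega\big]\le(1+C\eps)\cR_n(\cF^a)+C_\eps\|(\Sigma-A^a)\Delta\|^2+C_{\eps,w}\mu_n/n+T_n .
\]
By \eqref{spin}, the second term averages to at most $C_\eps\eta^2C_N^2\psi^2$. These constants do not depend on $w$, so we may choose $\eta$ to make this at most $\eps\psi^2$. The second part of \eqref{spin} and \eqref{valid} now give
\begin{equation}\label{upper}
R_n^*\le\overline R_n\le(1+C\eps)\sup_\cF\cR_n(\cF)+C\eps\cR_n^0+C_\eps(\mu_n/n+T_n),
\end{equation}
with the supremum over $\eps$-accurate frames of width $w$. Proposition \ref{lower} yields (ii) and the first claim of (iii). If $\Sigma=\Id$, run Step 3 with the plain frame alone. Then $\chi=0$, and the same argument bounds $R_n^*$ as in \eqref{upper} with $\cR_n^0$ in place of the supremum. Proposition \ref{lower}(ii) gives the matching lower bound. \qed

{\sc Proof of Theorem \ref{explicit}.}
\emph{One component.} The function $U_\alpha$ is concave, being the value of a convex program. The inequality
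\begin{equation}\label{log}
\log(1+\tau)\le\log(1+x^{-2\alpha})+x^{2\alpha}\tau
\end{equation}
gives $U_\alpha(\lambda)\le2\lambda+C$, and concentrating $\tau$ near zero gives $U_\alpha(\lambda)\ge2\lambda$. Also $U_\alpha(0+)=0$, by $\int_a^\infty\tau\le a^{-2\alpha}$ and Jensen's inequality on $(0,a)$.

Let $\theta$ be a sequence with $\|\theta\|_\alpha\le r'$, and put $k=r'^\gamma$. Define $\tau(x)=\tau_I$ when $\lceil kx\rceil\in I$. Then $W$, $\|\theta\|^2$ and $2K$ are $k$ times the integrals of $\tau/(1+\tau)$, $\tau$ and $\varphi(\tau)$. The properties of $\max I/\min I$ give
\[
\int x^{2\alpha}\tau\le\min\{4^\alpha,\ 1+\eps+C_\eps\|\theta\|^2/r'^2\},
\]
where the last term comes from finitely many initial blocks. Deleting these blocks for the first bound below, and using \eqref{log} for the second,
\begin{equation}\label{one}
W(\theta)\le(1+\eps)P_\alpha r'^\gamma+C_\eps,\qquad W(\theta)\le\|\theta\|^2-2K(\theta)\le Cr'^\gamma .
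\end{equation}
Now let $r'\to\infty$ and $L=o(r'^2)$. If $K(\theta)\le L$, then $\|\theta\|^2=o(r'^2)$, so $\tau/(1+2\eps)\in\mathcal T$. Hence
\begin{equation}\label{hid}
\|\theta\|^2\le(1+o(1))\,k\,U_\alpha(L/k).
\end{equation}
Conversely,
\begin{equation}\label{attain}
\sup_{\|\theta\|_\alpha\le r'}\big[W+G1\{K\le L\}\big]\ge(1-o(1))\,k\max\{P_\alpha,U_\alpha(L/k)\}.
\end{equation}
To see this, pass to a subsequence with $L/k\to\lambda\in[0,\infty]$. If $\lambda=\infty$, use the single coefficient $\theta_1=\sqrt{2L}$. Otherwise take a nearly optimal continuous $\tau$, with compact support in $(0,\infty)$, that satisfies the relevant constraints strictly. Put $\theta_\ell^2=\tau(\ell/k)$ and pass to the limit in the Riemann sums.

We shall also use
\begin{equation}\label{tail}
nD^{-2\alpha}=o(r^\gamma)\ \text{ if }m\le\sqrt n,\qquad nD^{-2\alpha}=o(m)\ \text{ if }m>\sqrt n,
\end{equation}
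which follows from $\alpha>1/2$. Put $L=\log(p/\mu_n)$, so that $t_V\le L$. In the second case of \eqref{tail}, $L\sim m$.

(i) Suppose $p/r^q\to\infty$. Then $\mu_n\sim r^q$ and $L\to\infty$. Consider an $\eps$-accurate frame of fixed width. Put $r_j=\sqrt n\|\beta_j\|_\alpha/\sigma$ and $r_V^q=\sum_{j\in V}r_j^q$. Then $\|\theta_V\|\le(1+\eps)\kappa_qr_V$. The base block has dimension at most $w^2$, so \eqref{one} gives
\begin{equation}\label{win}
W(\theta_V)\le(1+\eps)P_\alpha\sum_{j\in V}r_j^\gamma+C_{\eps,w},\qquad
W(\theta_V)\le\|\theta_V\|^2-2K(\theta_V)\le C_w(1+r_V^\gamma).
\end{equation}
If $C_wr_V^\gamma\le\eps L$, the summand in \eqref{bench} is at most
\[
\min\{\|\theta_V\|^2,(2+2\eps)L\}\le(1+C\eps)(\kappa_qr_V)^q(2L)^{1-q/2}.
\]
Otherwise it is at most $W(\theta_V)+4L$, and $L=o(r_V^qL^{1-q/2})$ because $\gamma<2$. As $r_j^\gamma\le r_j^q\max(1,r^{\gamma-q})+1$, in both cases the summand is at most
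\[
(1+C\eps)\,r_V^q\max\{P_\alpha r^{\gamma-q},\ \kappa_q^q(2L)^{1-q/2}\}.
\]
Summing over $V$ bounds $\cR_n(\cF)$ by $1+C\eps$ times the right side of \eqref{lq}.

The first term in \eqref{lq} is attained at the plain frame by one component, by \eqref{attain}. The loss from truncation is negligible relative to \eqref{lq}, by \eqref{tail}. For the second term, take an array $b$ whose ratio in the definition of $\kappa_q$ is $\kappa\ge(1-\eps)\kappa_q$. If $q\le1$, use $b_{11}=1$ and the plain frame. If $q>1$, use consecutive windows of a large width $w$, with $b$ inside a base block and the population Gram matrices as $A_V$. This frame is $\eps$-accurate by Lemma \ref{frames}(i), and all its full windows are alike. In both cases these windows have a common threshold $t=L-O(1)$. Scale $b$ so that $\|\theta_V\|^2=2t$, which ensures $K(\theta_V)\le t$. The class contains $\lfloor(\kappa r)^q(2t)^{-q/2}\rfloor$ copies in distinct windows, and this number tends to infinity. This gives the second term up to a factor $1-C\eps$.

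In particular, $\cR_n^0$ has the order of \eqref{lq} and tends to zero. Since $T_n\le M^2D^{-2\alpha}+(\log n)^4/n$, condition \eqref{negl} follows from \eqref{tail}, $L\to\infty$ and Proposition \ref{lower}(i). Theorem \ref{main} and Proposition \ref{lower}(ii) prove \eqref{lq}.

If $p=o(r^{q\vee\gamma})$, put $Y=r^\gamma\max(1,p^{1-\gamma/q})$. Then $\mu_n\le p=o(Y)$, $Y=o(n)$ and $\sum_jr_j^\gamma\le Y$. By \eqref{heavy}, the gain terms in \eqref{bench} total at most $4\mu_nL+2\nu\mu_n\le Cp$. So \eqref{win} bounds the sum in \eqref{bench} by $(1+\eps+o(1))P_\alpha Y$. By \eqref{attain}, the value $(1-o(1))P_\alpha Y$ is attained by one component or by $p$ equal components. The conclusion follows as before.

(ii) Here $\mu_n=s$ and $L=\log(p/s)$. Taking $s$ equal components in \eqref{attain} and using \eqref{tail} bounds $\cR_n^0$ below by $1-o(1)$ times \eqref{l0}, and gives \eqref{negl}.

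For the upper bound, consider a window with $a\ge1$ nonzero components. By \eqref{one}, $W(\theta_V)\le(1+o(1))aP_\alpha r^\gamma$. Suppose $K(\theta_V)\le L$. The base block then has squared norm at most $w^2+4L=o(r^2)$. Form $a$ sequences from the coefficients of these components beyond $w$, and give one of them a first coefficient equal to the norm of the base block. Their squared norms sum to $\|\theta_V\|^2$. Each has $\alpha$-norm at most $(1+o(1))r$ and $K\le L+w^2\log(2+4L)$. By \eqref{hid}, concavity and $U_\alpha(0+)=0$,
\[
\|\theta_V\|^2\le(1+o(1))\,a\,r^\gamma\{U_\alpha(L/r^\gamma)+o(1)\}.
\]
Summing over $V$ and applying Theorem \ref{main} completes the proof. \qed

{\sc Proof of Corollary \ref{mixed}.}
We have $\mu_n\le p\wedge Cn^{q/2}$ and $T_n\le CD^{-2\alpha}+(\log n)^4/n$. For every fixed power of two $k$,
\[
\cR_n^0\le\sup_{\Theta_n}\sum_j\min\Big\{\|\beta_j\|^2,\frac{\sigma^2(k+4m)}n\Big\}+Ck^{-2\alpha}\le C\Big(\frac{k+m}n\Big)^{1-q/2}+Ck^{-2\alpha},
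\]
so $\cR_n^0\to0$. One component, with \eqref{attain}, \eqref{tail} and Proposition \ref{lower}(i), shows that $T_n=o(R_n^*)$. Thus Theorem \ref{main}(i) gives the first claim. The class contains a class of Theorem \ref{explicit}(i) with a small fixed radius, so $\mu_n=o(nR_n^*)$ if $p/n^{q/2}$ tends to $0$ or $\infty$. \qed

{\sc Proof of Lemma \ref{gram}.}
For a unit vector $h$ on these indices, $f_h^2\le\nu wD$ and $Pf_h^4\le\nu^2wD$. Bernstein's inequality on a $1/4$-net with at most $9^{wD}$ points bounds the deviation by $C_{w,N}\{D(D+m)/n\}^{1/2}$ with the stated probability. Now use \eqref{D}. \qed

{\sc Proof of Lemma \ref{frames}.}
The Schur test bounds $\|(\Sigma-\Id)(\Id-\Pi_w)\|$ by $\eta_1=2\sum_i\min(\rho_i,\omega_w)$, which tends to zero as $w\to\infty$. The same bound holds for $\Sigma^\cF$. Hence $\|A-\Sigma^\cF\|\le2/w+2\eta_1$, and (i) follows from (D2).

Rounding changes a Gram matrix by at most $1/w$. By Lemma \ref{gram}, part (i) applies to all $\cF^a$ with probability $1-O(n^{-4})$. Indices $i$ and $j$ are separated by a fraction at most $1\wedge(|i-j|/w)$ of the shifts. By Cauchy--Schwarz,
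\[
\avg_a\|(\Sigma-\Sigma^{\cF^a})h\|^2\le4\Big(\sum_i\rho_i\Big)\Big(\sum_i\rho_i\min(1,i/w)\Big)\|h\|^2.
\]
This gives the first inequality in \eqref{spin} for large $w$. For $h=\avg_ah^a$,
\[
\|h\|_\Sigma^2=\avg_a\langle A^ah+(\Sigma-A^a)h,\,h^a\rangle
\le\big\{(\avg_a\|h\|_{A^a}^2)^{1/2}+C\eta\|h\|\big\}\big(\avg_a\|h^a\|_{A^a}^2\big)^{1/2}.
\]
As $\avg_a\|h\|_{A^a}^2\le\|h\|_\Sigma^2+\eta\|h\|^2$, the second inequality follows from (D2). \qed

{\sc Proof of Lemma \ref{pilot}.}
The first claim follows from $W(\theta)\ge\min(1,\|\theta\|^2)/2$. Next, use (R2) in two ways at the plain frame. Spreading each level evenly over its coordinates gives
$\sum_{j}\sum_{2^k\le D}\min(\|\beta_{j,\cL_k}\|^2,2^k/n)\le C\cR_n^0$.
Shrinking each component until $\|\theta_j\|^2\le\log(p/\mu_n)$, and using $K\le\|\theta_j\|^2/2$, gives
$\sum_j\min(\|\Pi_D\beta_j\|^2,\log(p/\mu_n)/n)\le C\cR_n^0$.
Together with the first claim, these imply
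\[
\sum_{j,\Gamma}\min(\|\beta_{j\Gamma}\|^2,\lambda_\Gamma^2)\le C\psi^2 .
\]
Let $\bar\beta$ keep the groups with $\|\beta_{j\Gamma}\|>\lambda_\Gamma$. Then $\|\beta-\bar\beta\|\le C\psi$, and for all $h=\Pi_Dh$,
\[
\pen(\bar\beta)-\pen(\bar\beta+h)\le C\psi\|h\|-\pen(h).
\]
From here on constants may depend on $N$, and the probability bounds hold with probability $1-O(n^{-4})$. By (D3) and \eqref{sup}, $|f_{\beta-\bar\beta}|\le C\log n$ on the sample. Bernstein's inequality for the truncated square then gives $\P_1f_{\beta-\bar\beta}^2\le C\psi^2$.

Let $X^2=\sum_{j,\Gamma}(\|\P_1\veps u_{j\Gamma}\|-N\lambda_\Gamma/2)_+^2$, so that
\begin{equation}\label{X}
\P_1\veps f_h\le(N/2)\pen(h)+X\|h\| .
\end{equation}
When all componentwise Gram matrices have norm at most 2, \eqref{chi} gives $\E(X^2\mid\text{design})\le Cpe^{-m_\mu}/n\le C\psi^2$. The complementary event has probability at most $2pe^{-6m}$, and on it the conditional mean is at most $CpD/n$. Thus $\E X\le C\psi$ as well. Given the design, the supremum of $\P_1\veps f_h-(N/2)\pen(h)$ over $\|h\|+(\P_1f_h^2)^{1/2}\le1$ is at most $X$ and is $n_1^{-1/2}$-Lipschitz in the noise. Gaussian concentration gives, for all $h=\Pi_Dh$,
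\[
\P_1\veps f_h\le(N/2)\pen(h)+C\psi\{\|h\|+(\P_1f_h^2)^{1/2}\}.
\]

Let $\varrho=C_*\psi$ with a large constant $C_*$, so that $\varrho\le1$ eventually. Suppose $\|\widetilde\beta-\bar\beta\|>\varrho$, and let $h$ be the positive multiple of $\widetilde\beta-\bar\beta$ with norm $\varrho$. By convexity, the objective at $\bar\beta+h$ is at most that at $\bar\beta$. The preceding bounds give
\begin{equation}\label{basic}
\P_1f_h^2+\pen(h)\le C_2\psi\varrho,
\end{equation}
where $C_2$ does not depend on $C_*$. So $h$ belongs to
\[
\mathcal H=\{h=\Pi_Dh\in\cE_{2N}:\ \|h\|=\varrho,\ \pen(h)\le C_2\psi\varrho\}.
\]
On $\mathcal H$, (D3) and \eqref{sup} give $Pf_h^4\le C\varrho^2$. Hence $P\min(f_h^2,C_3)\ge\varrho^2/(2\nu)$ for a constant $C_3$. By symmetrization, contraction, comparison of Rademacher with Gaussian averages, and \eqref{X},
\[
\E\sup_{\mathcal H}(P-\P_1)\min(f_h^2,C_3)\le C\,\E\sup_{\mathcal H}\P_1\veps f_h\le C\psi\varrho .
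\]
These functions are bounded by $C_3$ and have variances at most $C\varrho^2$. By Talagrand's inequality the supremum itself is at most $C\psi\varrho$, with $C$ free of $C_*$. Thus $\P_1f_h^2\ge\varrho^2/(2\nu)-C\psi\varrho$ on $\mathcal H$, contradicting \eqref{basic} for large $C_*$. \qed

{\sc Proof of Lemma \ref{window}.}
We drop the subscript $V$ and put $\delta=\eps^4$.

\emph{A deterministic bound.} Differentiating in $\|z_I\|$ and using $\varphi(\tau)\ge\tau^2/(2+2\tau)$ shows that $\JS$ is 2-Lipschitz, $\sqrt\Lambda$ is 1-Lipschitz, and $\|\JS\|^2\le4\Lambda$. Let $\xi$ be any vector with $\xi_I\perp\theta_I$ and $\|\xi_I\|^2=d_I$. In each block, $\theta+\xi$ has James--Stein loss exactly $W(\theta_I)$ and statistic exactly $K(\theta_I)$. Put
\[
\Xi^2=\sum_I\big(\|z_I-\theta_I-(1-2\delta)\xi_I\|-\delta\sqrt{d_I}\big)_+^2 .
\]
There is a $z^0$ with $\|z-z^0\|=\Xi$ and $\|z_I^0-\theta_I-(1-2\delta)\xi_I\|\le\delta\sqrt{d_I}$ for all $I$. If $\tau_I\le\delta$, then $\|z_I^0\|\le\sqrt{d_I}$ and $\JS(z^0)_I=0$, while $\|\theta_I\|^2\le(1+\delta)W(\theta_I)$ and $K(\theta_I)\le\delta W(\theta_I)$. If $\tau_I>\delta$, then $\|z_I^0-\theta_I-\xi_I\|^2\le9\delta^2d_I\le18\delta W(\theta_I)$. The Lipschitz bounds therefore give
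\[
\|\JS(z)-\theta\|\le(1+9\eps^2)\sqrt W+2\Xi,\qquad\sqrt K\le\sqrt{\Lambda(z)}+5\eps^2\sqrt W+\Xi .
\]
If $\Lambda(z)\le t$, the loss of $\JS_t$ is $W+G$. If in addition $K>(1+\eps)^2t$, the second inequality gives $G\le4K\le C\eps W+C_\eps\Xi^2$. In all cases,
\begin{equation}\label{det}
\|\JS_t(z)-\theta\|^2\le(1+C\eps)W+G1\{K\le(1+\eps)^2t\}+C_\eps\Xi^2 .
\end{equation}

\emph{The noise.} Let $\zeta\le\delta/2$ be small in terms of $\eps$ alone, and put $\eta_\eps=\zeta/10$. Given the design, the contribution of $\veps$ to $z$ is Gaussian with some covariance $S$. On an enlarged probability space it equals $S^{1/2}g$, with $g$ standard Gaussian and independent of the design. Thus $z=\theta+\chi+(1-2\delta)g+e$, where
\[
e=\{S^{1/2}-(1-2\delta)\Id\}g+(\sqrt n/v)A^{-1/2}(\P_2-P)(u_Vf_\Delta)
\]
and $u_V=(u_{j\ell},\,j\in V,\,\ell\le D)$. On the event of Lemma \ref{gram}, $\|S^{1/2}-(1-2\delta)\Id\|\le2\eta_\eps$.

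By \eqref{sup} and $\|\Delta\|\to0$, we have $[\Delta]\to0$. For a unit-norm function $\phi$ in the span of $u_{j1},\ldots,u_{jD}$, (D3) gives
\[
P|\phi f_\Delta|^k\le2\,k!\,(\nu[\Delta])^k(\nu D)^{k/2-1},\qquad k\ge2.
\]
By Bernstein's inequality and \eqref{D}, $\sqrt n\,|(\P_2-P)\phi f_\Delta|\le o(1)\sqrt y$ with probability $1-2e^{-y}$, uniformly for $y\le C_w(D+m)$.

Let $J$ be a union of blocks, of dimension $|J|$, and let $0\le x\le6m$. Apply the last bound to each component of the points of a $1/2$-net of the unit sphere on $J$, with $y=3(|J|+x)$. Apply \eqref{chi} to the first part of $e$. It follows that $\|e_J\|^2\le\zeta^2(|J|+x)$ on the event of Lemma \ref{gram}, except with probability $C_we^{-|J|-x}$.

Put $H^2=\sum_I(\|e_I\|-\zeta\sqrt{d_I})_+^2$. If $H^2>\zeta^2x$, the union $J$ of the blocks contributing to $H$ violates this bound. As $\sum_Je^{-|J|}\le\prod_I(1+e^{-d_I})\le C_w$,
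\[
\Pr\{H^2>\zeta^2x\}\le C_we^{-x},\qquad0\le x\le6m.
\]
Let $\Omega$ be the event that $H^2\le6m\zeta^2$ in every window. It has the required probability, and
\begin{equation}\label{H}
\E[\exp\{H^2/(2\zeta^2)\};\Omega]\le C_w .
\end{equation}

\emph{Proof of \eqref{wa}.} Let $\xi_I$ be the vector nearest to $g_I$ with $\xi_I\perp\theta_I$ and $\|\xi_I\|^2=d_I$. It exists because $d_I\ge2$, and $\|g_I-\xi_I\|$ has sub-Gaussian tails uniformly in $d_I$. Since
\[
\Xi^2\le3\sum_I\big(\|g_I-\xi_I\|-\delta\sqrt{d_I}/2\big)_+^2+3H^2+3\|\chi\|^2
\]
and $\sum_Ie^{-c\delta^2d_I}\le C_{\eps,w}$, we get $\E[\Xi^2;\Omega]\le C_1+3\|\chi\|^2$. Now apply \eqref{det}.

\emph{Proof of \eqref{wb}.} Let $\Lambda_0=\Lambda((1-\delta)g)$ and $a=(1-\delta)^{-2}\ge1+2\delta$. The Chernoff bound is $\Pr\{\|g_I\|^2>d_I(1+\tau)\}\le e^{-d_I\varphi(\tau)/2}$, and convexity gives $\varphi(a\tau+a-1)\ge a\varphi(\tau)+\varphi(a-1)$. So the $I$-th summand of $\Lambda_0$ exceeds $x\ge0$ with probability at most $e^{-ax-d_I\varphi(a-1)/2}$. By independence, $\E e^{(1+\delta)\Lambda_0}\le C_{\eps,w}$.

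In each block, $(1-2\delta)\|g_I\|+\zeta\sqrt{d_I}\le\max\{\sqrt{d_I},(1-\delta)\|g_I\|\}$. Therefore $\sqrt{\Lambda(z)}\le\sqrt{\Lambda_0}+H+\|\theta+\chi\|$, and
\[
\Lambda(z)\le(1+\delta/4)\Lambda_0+C_\eps H^2+C_{\eps,w}.
\]
As $(1+\delta/4)^2<1+\delta$, H\"older's inequality and \eqref{H} give $\E[e^{(1+\delta/4)\Lambda(z)};\Omega]\le C_{\eps,w}$, provided that $\zeta$ is small in terms of $\eps$. Finally,
\[
\|\JS_t(z)-\theta\|^2\le2\|\theta\|^2+8\Lambda(z)1\{\Lambda(z)>t\}\le2\|\theta\|^2+C_\eps e^{(1+\delta/4)\Lambda(z)-t},
\]
which proves \eqref{wb}. \qed

\section*{References}
\begingroup\small\parindent=0pt\parskip=2pt
Abramovich, F. and Lahav, T. (2015). Sparse additive regression on a regular lattice. \emph{J. R. Stat. Soc. B} 77.

Bellec, P., Lecu\'e, G. and Tsybakov, A. (2018). Slope meets Lasso: improved oracle bounds and optimality. \emph{Ann. Statist.} 46.

Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

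Butucea, C. and Stepanova, N. (2017). Adaptive variable selection in nonparametric sparse additive models. \emph{Electron. J. Stat.} 11.

Cavalier, L. and Tsybakov, A. (2001). Penalized blockwise Stein's method, monotone oracles and sharp adaptive estimation. \emph{Math. Methods Statist.} 10.

Coifman, R. and Donoho, D. (1995). Translation-invariant de-noising. In \emph{Wavelets and Statistics}. Springer.

Dalalyan, A., Ingster, Y. and Tsybakov, A. (2014). Statistical inference in compound functional models. \emph{Probab. Theory Related Fields} 158.

Donoho, D. and Johnstone, I. (1994). Minimax risk over $\ell_p$-balls for $\ell_q$-error. \emph{Probab. Theory Related Fields} 99.

Efroimovich, S. and Pinsker, M. (1984). A learning algorithm for nonparametric filtering. \emph{Autom. Remote Control} 45.

Ferrere, B., Gamboa, F. and Loubes, J.-M. (2026). Minimax additive regression under unknown dependent designs. arXiv:2609.39212.

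Gayraud, G. and Ingster, Y. (2012). Detection of sparse additive functions. \emph{Electron. J. Stat.} 6.

Gill, R. and Levit, B. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1.

Gregory, K., Mammen, E. and Wahl, M. (2021). Statistical inference in sparse high-dimensional additive models. \emph{Ann. Statist.} 49.

Horowitz, J., Klemel\"a, J. and Mammen, E. (2006). Optimal estimation in additive regression models. \emph{Bernoulli} 12.

Johnstone, I. (2019). \emph{Gaussian Estimation: Sequence and Wavelet Models}. Book draft.

Koltchinskii, V. and Yuan, M. (2010). Sparsity in multiple kernel learning. \emph{Ann. Statist.} 38.

Meier, L., van de Geer, S. and B\"uhlmann, P. (2009). High-dimensional additive modeling. \emph{Ann. Statist.} 37.

Mendelson, S. (2015). Learning without concentration. \emph{J. ACM} 62.

Pinsker, M. (1980). Optimal filtering of square-integrable signals in Gaussian noise. \emph{Probl. Inf. Transm.} 16.

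Raskutti, G., Wainwright, M. and Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. \emph{J. Mach. Learn. Res.} 13.

Stone, C. (1985). Additive regression and other nonparametric models. \emph{Ann. Statist.} 13.

Su, W. and Cand\`es, E. (2016). SLOPE is adaptive to unknown sparsity and asymptotically minimax. \emph{Ann. Statist.} 44.

Tan, Z. and Zhang, C.-H. (2019). Doubly penalized estimation in additive regression with high-dimensional data. \emph{Ann. Statist.} 47.

Wegkamp, M. (2003). Model selection in nonparametric regression. \emph{Ann. Statist.} 31.

Yao, Y. and Zhang, C.-H. (2020). Adaptive estimation in high-dimensional additive models with multi-resolution group Lasso. arXiv preprint.

Yuan, M. and Zhou, D.-X. (2016). Minimax optimal rates of estimation in high dimensional additive models. \emph{Ann. Statist.} 44.

Zhang, C.-H. and Zhang, S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B} 76.
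\par\endgroup
\end{document}
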